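\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\IV}{\mathrm{IitVol}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Scalar curvature, base volumes and the Iitaka fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Xiong and Zhang bounded the canonical volume of a compact complex manifold in terms of the Chern scalar curvature $S_C$, and asked for an analogue when the Kodaira dimension $\kappa$ is not maximal. We answer this question. A Hermitian metric assigns a volume to the base of the Iitaka fibration. We show that if $S_C\ge-1$, then this volume is at least $\frac{(2\pi\kappa)^\kappa}{\kappa!}$ times the Iitaka volume, and we prove a scale-invariant integral form of the inequality. For every manifold with a good minimal model, the infimum of the integral equals the lower bound, whether or not the canonical bundle is nef. If, in addition, the fibration is holomorphic with positive-dimensional fibres, then the bound is approached by metrics with $S_C\equiv-1$. The proofs use Yau's theorem on the base, the Hahn--Banach theorem, and a corrugation of the horizontal distribution.
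\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's minimal volume \cite{Gromov} measures how small a manifold can be under a curvature bound. LeBrun \cite{LeBrun} discovered that for complex surfaces of general type the scalar curvature version of this invariant is an algebraic quantity. Chen, Xiong and Zhang \cite{CXZ} found a counterpart in all dimensions, using the Chern scalar curvature $S_C$ of Hermitian metrics. On a compact complex $n$-manifold $M$, they bounded $\int_M|S_C^-(g)|^n\,dV_g$ from below by a multiple of the canonical volume, where $S_C^-=\max\{-S_C,0\}$. They proved that the bound is sharp when $M$ is K\"ahler and $K_M$ is nef, and conjectured that it is always sharp.

The canonical volume vanishes unless $M$ is of general type. Suppose that the Kodaira dimension $\kappa=\kappa(M)$ is positive. The invariant that takes its place is the \emph{Iitaka volume}
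\[
\IV(M):=\limsup_{m\to\infty}\frac{P_m(M)}{m^\kappa/\kappa!},\qquad P_m(M)=\dim H^0(M,mK_M).
\]
The introduction of \cite{CXZ} ends with two questions. The first asks for a bound on $\IV(M)$ by something like a scalar curvature integral or a minimal volume. The second concerns the relation between $\kappa$ and the rank of the Ricci form; for this see Qin \cite{Qin}. The present paper is about the first.

The total volume is of no use here. If $M$ is K\"ahler, $K_M$ is nef and $\kappa<n$, then there are metrics with $S_C\ge-1$ and arbitrarily small volume \cite{CXZ}. We shall see that only the fibres of the Iitaka fibration can collapse, while its base cannot.

Let $\Phi:M\dashrightarrow Y$ be a dominant meromorphic map to a projective manifold of dimension $k\ge1$. Let $M_\Phi$ be the set of points where $\Phi$ is a holomorphic submersion. Given a Hermitian metric $g$ and $x\in M_\Phi$, the map $d\Phi$ identifies the orthogonal complement of the fibre with $T_{\Phi(x)}Y$. This gives a Hermitian form $g_x^\Phi$ on $T_{\Phi(x)}Y$, with volume element $dV^\Phi_{g,x}$. For a continuous function $\psi\ge0$ on $M$, set
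\begin{equation}\label{eq:def}
\mathcal J_g(\psi;\Phi):=\int_{y\in Y}\ \sup_{x\in M_\Phi,\ \Phi(x)=y}\psi(x)\,dV^\Phi_{g,x}.
\end{equation}
We call $\mathrm{vol}_g(\Phi):=\mathcal J_g(1;\Phi)$ the \emph{base volume}. For a Riemannian submersion it is the volume of the base. If $\Phi$ is bimeromorphic, it is the volume of $M$. Define
\[
\mathcal I_C(\Phi):=\inf_g\mathcal J_g(|S_C(g)|^k;\Phi),\qquad
\mathcal I^-_C(\Phi):=\inf_g\mathcal J_g(|S^-_C(g)|^k;\Phi),
\]
\[
\mathrm{MinVol}_C(\Phi):=\inf_{S_C(g)\ge-1}\mathrm{vol}_g(\Phi).
\]
Clearly $\mathcal I_C^-(\Phi)\le\min\{\mathcal I_C(\Phi),\mathrm{MinVol}_C(\Phi)\}$. None of these numbers changes when $Y$ is replaced by a birational model.

\begin{theorem}\label{th:lower}
Let $M$ be a compact complex manifold with $\kappa=\kappa(M)\ge1$, and let $\Phi$ be its Iitaka fibration. Then every Hermitian metric $g$ on $M$ satisfies
\begin{equation}\label{eq:lower}
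\mathcal J_g(|S_C^-(g)|^\kappa;\Phi)\ge\frac{(2\pi\kappa)^\kappa}{\kappa!}\,\IV(M).
\end{equation}
In particular, if $S_C(g)\ge-1$, then $\mathrm{vol}_g(\Phi)\ge\frac{(2\pi\kappa)^\kappa}{\kappa!}\IV(M)$.
\end{theorem}

No K\"ahler hypothesis is needed. For $\kappa=n$ this is the inequality of \cite{CXZ}; our normalization of the volume element accounts for the factor $2^n$.

The next two results show that \eqref{eq:lower} computes the Iitaka volume. They assume that $M$ has a good minimal model (see \S\,\ref{sec:gmm}), but $K_M$ itself need not be nef.

\begin{theorem}\label{th:integral}
If $M$ has a good minimal model and $\kappa\ge1$, then its Iitaka fibration satisfies
\[
\mathcal I_C(\Phi)=\mathcal I_C^-(\Phi)=\frac{(2\pi\kappa)^\kappa}{\kappa!}\,\IV(M).
\]
\end{theorem}

\begin{theorem}\label{th:minvol}
Suppose that $M$ has a good minimal model, that $1\le\kappa<n$, and that the Iitaka fibration is represented by a holomorphic map from $M$ onto a projective variety. Then
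\[
\mathrm{MinVol}_C(\Phi)=\frac{(2\pi\kappa)^\kappa}{\kappa!}\,\IV(M).
\]
Moreover, the infimum is approached by metrics with $S_C\equiv-1$.
\end{theorem}

The Iitaka fibration is holomorphic when $K_M$ is semiample, and it always becomes holomorphic after a modification of $M$. Good minimal models are known to exist for projective manifolds with $\kappa\geq0$ and $n-\kappa\le3$, by \cite{Lai} and the minimal model theory of threefolds. For projective manifolds with $K_M$ pseudoeffective, their existence in all dimensions was announced in 2026 (see \cite{Abundance}, and \cite{HL} for the K\"ahler case).

For example, take a minimal properly elliptic surface over a curve of genus $q$, with multiple fibres of multiplicities $m_j$. By Kodaira's canonical bundle formula, the infimum of the area of the base under $S_C\ge-1$ is
\[
2\pi\Big(2q-2+\chi(\mathcal O_M)+\sum_j\big(1-\tfrac1{m_j}\big)\Big).
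\]

The Kodaira dimension can also be recovered from scalar curvature.

\begin{corollary}\label{cor:kappa}
Suppose that $M$ has a good minimal model. Then $\mathcal I_C(\Phi)=0$ for every dominant meromorphic map $\Phi$ to a projective manifold of dimension $k>\kappa(M)$. Hence, if $\kappa(M)\ge1$, it is the largest dimension of a base for which $\mathcal I_C(\Phi)>0$.
\end{corollary}

\begin{remark}
The new cases are $1\le\kappa<n$. For $\kappa=n$ and $M$ projective, Theorem \ref{th:integral} is essentially Demailly's formula for the volume as an infimum of Morse integrals \cite{Demailly}. We do not know whether Theorem \ref{th:integral} holds for non-K\"ahler manifolds without a good minimal model, or whether Theorem \ref{th:minvol} holds when $\Phi$ is only meromorphic. We prove nothing about the comparison with simplicial volume proposed in \cite{CXZ}.
\end{remark}

The Bergman kernel estimate of \cite{CXZ} is local on $M$ and does not see the fibration, so we argue differently. For Theorem \ref{th:lower} we solve a Monge--Amp\`ere equation on the base, with right-hand side given by the integrand of \eqref{eq:def}, and then apply the maximum principle on $M$. Theorem \ref{th:integral} comes from a nonlinear variant of Lamari's Hahn--Banach argument \cite{Lamari}.

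Theorem \ref{th:minvol} needs one more idea. The metrics obtained from Hahn--Banach use negative curvature along the fibres to offset positive curvature of $K_M$ in horizontal directions. Their volume form is therefore not at our disposal. We free it by making the horizontal distribution oscillate rapidly, in the spirit of Nash's corrugations \cite{Nash} and of periodic homogenization.

\section{Preliminaries}

\subsection{Chern scalar curvature}
All manifolds are connected. We identify a Hermitian form $(a_{j\bar l})$ with the $(1,1)$-form $i\sum a_{j\bar l}\,dz_j\wedge d\bar z_l$. Thus $dV_g=g^n/n!$ and $dV_{g,x}^\Phi=(g_x^\Phi)^k/k!$.

A smooth volume form $\Omega$ defines a metric on $K_M$ with curvature $\theta_\Omega:=\ddb\log\Omega$, which represents $2\pi c_1(K_M)$. We have
\begin{equation}\label{eq:sc}
S_C(g)=-\tr_g\,\theta_{dV_g}.
\end{equation}

It is convenient to work with Hermitian forms $G$ on the cotangent bundle, which we call \emph{coforms}. They pair with real $(1,1)$-forms, and $\langle g^{-1},a\rangle=\tr_g a$. On $M_\Phi$ a coform pushes forward to
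\[
\Phi_*G:=d\Phi\,G\,d\Phi^*,\qquad\text{and}\qquad \Phi_*(g^{-1})=(g^\Phi)^{-1}.
\]
In particular, increasing $G$ decreases $g^\Phi$.

Given a smooth positive $(k,k)$-form $\nu$ on $Y$, define on $M_\Phi$
\begin{equation}\label{eq:J}
J(G):=k\left(\frac{\nu}{(g^\Phi)^k}\right)^{1/k},\qquad G=g^{-1}>0.
\end{equation}
At each point, $J(G)$ is a positive multiple of $(\det\Phi_*G)^{1/k}$. It is therefore concave, increasing and homogeneous of degree one in $G$.

Since $\Phi$ has local sections through the points of $M_\Phi$, the integrand in \eqref{eq:def} is lower semicontinuous on $Y$. We take it to be $0$ outside $\Phi(M_\Phi)$.

\subsection{The Iitaka volume}
We refer to \cite{Ueno} for the Iitaka fibration. Let $Z_m\subset\mathbb P^{P_m-1}$ be the image of the $m$-th pluricanonical map $\Psi_m$. There is an $m_0$ such that, for all multiples $m$ of $m_0$, the maps $\Psi_m:M\dashrightarrow Z_m$ are birationally equivalent to one map $\Phi:M\dashrightarrow Y$ with $\dim Y=\kappa$.

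The upper limit defining $\IV(M)$ may be taken along the multiples of any fixed integer $d$. Indeed, if $P_m\ne0$, we can choose $m'$, depending only on $m$ modulo $d$, such that $P_{m'}\neq0$ and $d\mid m+m'$. Then $P_m\le P_{m+m'}$.

\begin{lemma}\label{lm:fujita}
If $\kappa\ge1$, then $\sup_{m_0\mid m}m^{-\kappa}\deg Z_m\ge\IV(M)$.
\end{lemma}

\begin{proof}
Fix $0\ne s_0\in H^0(M,m_0K_M)$, and regard
\[
W_j:=\{s/s_0^j:s\in H^0(M,jm_0K_M)\}
\]
as a subspace of $\mathbb C(Y)$. Choose a modification $\mu:M'\to M$ such that $f=\Phi\circ\mu$ is holomorphic.

Every prime divisor $P\subset Y$ is the image of a prime divisor $P'\subset M'$, and $\mathrm{ord}_{P'}\circ f^*$ is a positive integral multiple of $\mathrm{ord}_P$. Hence $\mathrm{ord}_P\ge-j\,\mathrm{ord}_{P'}(\mu^*s_0)$ on $W_j$. Only finitely many $P'$ lie in the divisor of $\mu^*s_0$. So there is a divisor $D$ on $Y$ with $W_j\subset H^0(Y,jD)$ for all $j$.

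Thus $W_\bullet$ is a graded linear series on $Y$, and each $W_j$ with $j\geq1$ defines a birational map. By the Fujita approximation theorem for such series \cite[Theorem 3.5]{LM}, for every $\varepsilon>0$ and all large $p$,
\[
\lim_{j\to\infty}\frac{\dim\mathrm{Im}(\mathrm{Sym}^jW_p\to W_{jp})}{(jp)^\kappa/\kappa!}\ge\limsup_{j\to\infty}\frac{\dim W_j}{j^\kappa/\kappa!}-\varepsilon .
\]
The left side is $p^{-\kappa}\deg Z_{pm_0}$, and the right side is $m_0^\kappa\,\IV(M)-\varepsilon$.
\end{proof}

\subsection{Good minimal models}\label{sec:gmm}
When we say that $M$ has a good minimal model, we use only the following. There are a normal compact complex space $M_{\min}$ with semiample $\mathbb Q$-Cartier canonical class, a manifold $M'$, and modifications $\mu:M'\to M$ and $q:M'\to M_{\min}$, such that
\begin{equation}\label{eq:gmm}
\mu^*K_M\sim_{\mathbb Q}q^*K_{M_{\min}}+E,
\end{equation}
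where $E$ is an effective $q$-exceptional $\mathbb Q$-divisor.

The semiample class is the pull-back of an ample class under a map $M_{\min}\to Z$ with connected fibres. Let $Y\to Z$ be a projective resolution, and let $A$ be the pull-back of this ample class to $Y$. After a further blow-up of $M'$, we get a holomorphic map $f:M'\to Y$ with connected fibres. It represents the Iitaka fibration $\Phi$. For divisible $m$ we have $P_m(M)=h^0(Y,mA)$, so that $\IV(M)=A^\kappa$ if $\kappa\geq 1$.

The following description of positive currents is standard.

\begin{lemma}\label{lm:currents}
There is a dense Zariski open set $M_0\subset M_\Phi$ with the following property. Every positive current $T=\theta_\Omega+\ddb u$ on $M$ satisfies $T=\Phi^*R$ on $M_0$, for some closed positive current $R$ on $Y$ in the class $2\pi c_1(A)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a multiple of a Fubini--Study form on $Z$ representing $2\pi$ times the ample class. We use the same letter for its pull-backs. By \eqref{eq:gmm},
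\[
\mu^*T=\alpha+2\pi[E]+\ddb v,
\]
where $v$ is $\alpha$-plurisubharmonic outside the support of $E$.

The map $q$ is an isomorphism outside an analytic subset of $M_{\min}$ of codimension at least two. Plurisubharmonic functions on a normal space extend across such sets \cite{GR}. Hence $v$ is bounded above, and it extends to an $\alpha$-plurisubharmonic function on $M'$.

Since $\alpha$ vanishes on the fibres of $f$, the function $v$ is constant, possibly $-\infty$, on each smooth fibre. So over the regular values of $f$ it is the pull-back of an $\alpha$-plurisubharmonic function $v_Y$. This function is bounded above and extends to $Y$. Put $R=\alpha+\ddb v_Y$. For $M_0$, take the complement of the images of $E$, of the exceptional set of $\mu$, and of the singular fibres of $f$.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}

Write $k=\kappa$ and $\theta=\theta_{dV_g}$. Let $F$ be the integrand of $\mathcal J_g(|S_C^-|^k;\Phi)$. We may assume that its integral is finite. Fix a multiple $m$ of $m_0$. By Lemma \ref{lm:fujita}, it suffices to prove
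\begin{equation}\label{eq:goal}
\Big(\frac mk\Big)^kk!\int_YF\ \ge\ (2\pi)^k\deg Z_m .
\end{equation}

\medskip\noindent\textbf{Step 1: A K\"ahler class on the base.}
Let $s_0,\dots,s_N$ be a basis of $H^0(M,mK_M)$, and let $B$ be its common zero set. We take for $Y$ a projective resolution $\pi:Y\to Z_m$.

Apply generic smoothness to a resolution of $\Psi_m$. It gives a proper algebraic subset $Z'\subset Z_m$ such that $\pi$ is an isomorphism over $Z_m\setminus Z'$, and $\Psi_m$ is a submersion at each point of $M\setminus B$ lying over $Z_m\setminus Z'$.

The class $H=\pi^*\mathcal O(1)$ is nef and big. By Kodaira's lemma there is an effective $\mathbb Q$-divisor $D$, whose support contains $\pi^{-1}(Z')$, such that $H-\delta D$ is ample for $0<\delta\le1$. Let $\beta$ be a K\"ahler form in $2\pi c_1(H-\delta D)$, and let $\omega_{FS}=\ddb\log|z|^2$. For a suitable metric on $D$,
\begin{equation}\label{eq:beta}
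\pi^*\omega_{FS}+\delta\,\ddb\log|s_D|^2=\beta\qquad\text{outside }D .
\end{equation}

Suppose that \eqref{eq:goal} fails. Take $\delta$ so small that $(m/k)^kk!\int F<\int\beta^k$. Then choose $\eta>0$ so small that the lower semicontinuous form
\[
\nu:=\Big(\frac mk\Big)^kk!\,F+\eta\,\beta^k
\]
satisfies $\int_Y\nu<\int_Y\beta^k$.

\medskip\noindent\textbf{Step 2: A subsolution.}
Choose smooth positive forms $\nu_j$ increasing pointwise to $\nu$. By Yau's theorem \cite{Yau}, there are smooth $v_j$ with
\[
\beta+\ddb v_j>0,\qquad \sup v_j=0,\qquad (\beta+\ddb v_j)^k=c_j\nu_j,
\]
where $c_j>1$ is a constant. A subsequence converges in $L^1$ to a $\beta$-plurisubharmonic function $v\le0$.

Let $\gamma$ be any smooth Hermitian metric on an open subset of $Y$. The arithmetic--geometric mean inequality gives $\tr_\gamma(\beta+\ddb v_j)\ge k(\nu_l/\gamma^k)^{1/k}$ for $j\ge l$. Hence, in the sense of distributions,
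\begin{equation}\label{eq:sub}
\tr_\gamma(\beta+\ddb v)\ge k\,(\nu_l/\gamma^k)^{1/k}\qquad\text{for every }l.
\end{equation}

\medskip\noindent\textbf{Step 3: The maximum principle.}
Let $U\subset M_\Phi$ be the set of $x\in M\setminus B$ such that $\Psi_m(x)\in\pi(Y\setminus\mathrm{Supp}\,D)$. On $U$, set
\[
w:=\log\sum_j|s_j|^2+\big(\delta\log|s_D|^2+v\big)\circ\Phi ,
\]
where the norms of the $s_j$ are induced by $dV_g$. By \eqref{eq:beta},
\begin{equation}\label{eq:w}
m\theta+\ddb w=\Phi^*(\beta+\ddb v)\ge0 .
\end{equation}
All terms of $w$ are bounded above, and $w\to-\infty$ at the boundary of $U$. Thus $w$ attains a finite maximum at some $x\in U$. Put $y=\Phi(x)$.

First, $\theta_x\ge0$. Otherwise \eqref{eq:w} would make $w$ strictly subharmonic on a small disc through $x$.

Next, choose a local holomorphic section $\sigma$ of $\Phi$ with $\sigma(y)=x$, tangent at $x$ to the orthogonal complement of the fibre. Extend $g_x^\Phi$ to a metric $\gamma$ with constant coefficients in coordinates near $y$. By \eqref{eq:sub} and \eqref{eq:w},
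\[
\tr_\gamma\ddb(w\circ\sigma)\ge k(\nu_l/\gamma^k)^{1/k}-m\,\tr_\gamma\sigma^*\theta .
\]
The right side is continuous. The quasi-plurisubharmonic function $w\circ\sigma$ has a local maximum at $y$, so the right side cannot be positive there. Since $\theta_x\geq0$, we also have
\[
\tr_\gamma\sigma^*\theta(y)\le\tr_g\theta(x)=S_C^-(x).
\]
Letting $l\to\infty$, we obtain
\[
\nu(y)\le\Big(\frac mk\Big)^k|S_C^-(x)|^k(g_x^\Phi)^k\le\Big(\frac mk\Big)^kk!\,F(y).
\]
The first inequality shows that $\nu(y)$ is finite, and then the second contradicts the definition of $\nu$. This proves \eqref{eq:goal}, and hence \eqref{eq:lower}. The last assertion of the theorem follows because $S_C\ge-1$ implies $S_C^-\le1$. \qed

\section{Proofs of Theorem \ref{th:integral} and Corollary \ref{cor:kappa}}

\subsection{An alternative}
In this subsection $M$ is any compact complex manifold, $\Phi:M\dashrightarrow Y$ is any dominant meromorphic map, and $J$ is given by \eqref{eq:J}. We write $T_{ac}$ for the absolutely continuous part of a positive current $T$.

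\begin{proposition}\label{prop:alt}
Suppose that $\kappa(M)\ge0$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a positive current $T=\theta_\Omega+\ddb u$ such that, at almost every point of $M_\Phi$, we have $\langle G,T_{ac}\rangle\ge J(G)$ for all coforms $G>0$.
\item[(b)] There are a smooth coform $G>0$ and a smooth volume form $\Omega_0$ on $M$ such that $0\le\langle G,\theta_{\Omega_0}\rangle\le J(G)$ on $M_\Phi$.
\end{enumerate}
In case {\rm(b)}, $\mathcal I_C(\Phi)\le\frac{k^k}{k!}\int_Y\nu$.
\end{proposition}

\begin{proof}
Fix a smooth volume form $\Omega$. To a smooth coform $G$ associate the $(n-1,n-1)$-form $\widehat G$ defined by $a\wedge\widehat G=\langle G,a\rangle\,\Omega$ for all $(1,1)$-forms $a$. In the Fr\'echet space of smooth coforms, let $\mathcal P$ be the open cone of positive ones, and let
\[
\mathcal V=\{G:\ddb\widehat G=0\}.
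\]
By Gauduchon's theorem \cite{Gauduchon}, $\mathcal V\cap\mathcal P\ne\emptyset$. Put
\[
\lambda(G)=\int_M\theta_\Omega\wedge\widehat G\quad(G\in\mathcal V),\qquad p(G)=\int_{M_\Phi}J(G)\,\Omega\in(0,\infty]\quad(G\in\mathcal P).
\]

\emph{Case 1: $\lambda\ge p$ on $\mathcal V\cap\mathcal P$.} Since $p$ is increasing and homogeneous, it is then finite and continuous on $\mathcal P$. It is also concave. Hence
\[
\{(G,t):G\in\mathcal P,\ t<p(G)\}
\]
is an open convex set, disjoint from the graph of $\lambda$. By the Hahn--Banach theorem, the graph lies in a closed hyperplane that misses this set. The hyperplane is not vertical, because $\mathcal V\cap\mathcal P\neq\emptyset$. So it is the graph of a current $T$ satisfying
\[
\int T\wedge\widehat G=\lambda(G)\ \text{ on }\mathcal V,\qquad\int T\wedge\widehat G\ge p(G)\ \text{ on }\mathcal P .
\]
The inequality shows that $T$ is positive. The equality says that $T-\theta_\Omega$ annihilates all $\partial\bar\partial$-closed forms. By the duality between Bott--Chern and Aeppli cohomology, $T-\theta_\Omega=\ddb u$ for some distribution $u$, as in \cite{Lamari}.

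Now take $G=\varphi G_0+\varepsilon G_1$, where $G_0,G_1\in\mathcal P$ and $\varphi\ge0$ is a test function, and let $\varepsilon\to0$. We get
\[
T\wedge\widehat G_0\ge J(G_0)\,\Omega
\]
as measures on $M_\Phi$. Taking absolutely continuous parts, for $G_0$ in a countable dense set, gives (a).

\emph{Case 2: $\lambda(G)<p(G)$ for some $G\in\mathcal V\cap\mathcal P$.} We have $\lambda(G)\ge0$, since a multiple of $K_M$ is effective. Hence there is a function $\chi\in C_0^\infty(M_\Phi)$ with $0\le\chi\le1$ and
\[
\lambda(G)=\int_M\chi J(G)\,\Omega .
\]
The elliptic operator $u\mapsto\langle G,\ddb u\rangle$ has index zero, and its kernel consists of the constants. Since $G\in\mathcal V$, its range consists of the functions with zero mean with respect to $\Omega$. So there is a smooth $u$ with
\[
\langle G,\theta_\Omega+\ddb u\rangle=\chi J(G).
\]
This is (b), with $\Omega_0=e^u\Omega$.

Finally, assume (b). Let $g=e^\varphi G^{-1}$, where $\varphi$ is determined by $dV_g=\Omega_0$. By \eqref{eq:sc}, on $M_\Phi$ we have
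\[
|S_C(g)|\le e^{-\varphi}J(G)=J(g^{-1}).
\]
This says that $|S_C(g)|^k(g^\Phi)^k\le k^k\nu$. Take the supremum along the fibres and integrate.
\end{proof}

\subsection{Proof of Theorem \ref{th:integral}}\label{sec:integral}
Take $Y$ and $A$ as in \S\,\ref{sec:gmm}, and put $k=\kappa$. Let $\nu$ be any smooth positive $(k,k)$-form on $Y$ with
\begin{equation}\label{eq:nu}
\int_Y\nu>(2\pi)^k\,\IV(M).
\end{equation}
We claim that alternative (b) holds.

Suppose that (a) holds. By Lemma \ref{lm:currents}, $T_{ac}=\Phi^*R_{ac}$ almost everywhere. Every positive coform on $T_yY$ is of the form $\Phi_*G$ with $G>0$. Thus, for almost every $y$,
\[
\tr_\gamma R_{ac}(y)\ge k(\nu/\gamma^k)^{1/k}
\]
for all positive Hermitian forms $\gamma$ on $T_yY$. Letting $\gamma$ decrease to $R_{ac}(y)$, we get $R_{ac}^k\ge\nu$ almost everywhere.

On the other hand, a closed positive current $R$ in a nef class $\alpha$ on a compact K\"ahler $k$-manifold satisfies $\int R_{ac}^k\le\alpha^k$ (Boucksom \cite{Boucksom}). Hence
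\[
\int_Y\nu\le(2\pi)^kA^k=(2\pi)^k\,\IV(M),
\]
contrary to \eqref{eq:nu}. This proves the claim.

By Proposition \ref{prop:alt}, $\mathcal I_C(\Phi)\le\frac{(2\pi k)^k}{k!}\IV(M)$. Theorem \ref{th:lower} gives the opposite bound for $\mathcal I_C^-(\Phi)\le\mathcal I_C(\Phi)$. \qed

\subsection{Proof of Corollary \ref{cor:kappa}}
Let $\Phi$ have a base of dimension $k>\kappa$, and let $\nu$ be arbitrary. Suppose that (a) holds. By Lemma \ref{lm:currents}, applied to the Iitaka fibration, $T_{ac}$ has rank at most $\kappa$ almost everywhere. Its kernel therefore has dimension greater than $n-k$, and contains a vector $e$ with $d\Phi(e)\ne0$.

For $G_t=G+t\,e\otimes\bar e$, the number $\langle G_t,T_{ac}\rangle$ does not depend on $t$, while $J(G_t)\to\infty$ as $t\to\infty$. This contradicts (a). So (b) holds for every $\nu$, and $\mathcal I_C(\Phi)=0$. The last assertion follows from Theorem \ref{th:lower}, since $\IV(M)>0$. \qed

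\section{Proof of Theorem \ref{th:minvol}}

Let $\Phi:M\to Z$ be holomorphic, and put $k=\kappa<n$. Choose a dense Zariski open set $Z^\circ\subset Z$ with the following properties:
\begin{itemize}
\item it is isomorphic to an open subset of the manifold $Y$ of \S\,\ref{sec:gmm};
\item $\Phi$ is a proper submersion on $M^\circ:=\Phi^{-1}(Z^\circ)$;
\item it carries a holomorphic function with nowhere vanishing differential.
\end{itemize}
Let $\ell$ be the real part of that function. Functions on $Z^\circ$ will also be regarded as functions on $M^\circ$. Fix a Hermitian metric $\omega$ on $M$, and let $F_\omega$ be the integrand of $\mathrm{vol}_\omega(\Phi)$.

\begin{lemma}\label{lm:finite}
$\int_{Z^\circ}F_\omega<\infty$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many coordinate balls, each relatively compact in a chart that $\Phi$ maps into an affine piece of $Z$. It suffices to treat the supremum $F_B$ over one such ball $B$, with the Euclidean metric in place of $\omega$. It is finite at each point of $Z^\circ$, since $\Phi$ is a submersion along the whole compact fibre.

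All the data are definable in the o-minimal structure of globally subanalytic sets \cite{vdDM}. By definable choice there is a definable section $\sigma:\Phi(B)\cap Z^\circ\to B$ at whose points the horizontal volume element is at least $F_B/2$. This section is $C^1$ outside a set of measure zero. Orthogonal projection to the horizontal space does not increase volume. Hence $\int F_B$ is at most a constant times the $2k$-dimensional measure of the image of $\sigma$. That image is a bounded subanalytic set of dimension at most $2k$, so its measure is finite \cite{KR}.
\end{proof}

Fix $0<\varepsilon<1$ and a form $\nu$ satisfying \eqref{eq:nu}. By \S\,\ref{sec:integral}, we have $G$ and $\Omega_0$ as in Proposition \ref{prop:alt}(b). Write $\theta=\theta_{\Omega_0}$. On $M^\circ$, put
\[
G_1=(1-\varepsilon)\frac{G}{J(G)},\qquad \Gamma_1=\Phi_*G_1 .
\]
Then
\begin{equation}\label{eq:G1}
\langle G_1,\theta\rangle\le1-\varepsilon,\qquad(\Gamma_1^{-1})^k=\frac{k^k}{(1-\varepsilon)^k}\,\nu .
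\end{equation}

If $G_1^{-1}$ had volume form $\Omega_0$, its scalar curvature would be at least $-1$. A conformal change would correct the volume form, but it would also change the base volume. We proceed instead in four steps:
\begin{itemize}
\item[Step 1:] write $G_1$ as the average of a loop of coforms of rank $k$;
\item[Step 2:] cut the loop off near the singular fibres;
\item[Step 3:] run through the loop rapidly, and correct $\Omega_0$;
\item[Step 4:] add a small coform to obtain a prescribed volume form.
\end{itemize}
By a \emph{lift} at $x$ we mean a complex linear right inverse $s:T_{\Phi(x)}Z\to T_xM$ of $d\Phi$. For a positive coform $\Gamma$ on $T_{\Phi(x)}Z$, the coform $s\Gamma s^*$ has rank $k$, and $\Phi_*(s\Gamma s^*)=\Gamma$.

\medskip\noindent\textbf{Step 1: A loop of horizontal distributions.}
Choose $c>0$ such that $|\langle H,\theta\rangle|\le1-\varepsilon$ on $M$ whenever $0\le H\le c\,\omega^{-1}$. By Lemma \ref{lm:finite} there is an open set $U\Subset Z^\circ$, with boundary of measure zero, such that
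\begin{equation}\label{eq:tail}
c^{-k}\int_{Z^\circ\setminus U}F_\omega<\varepsilon .
\end{equation}
Choose an open set $U_1$ with $U\Subset U_1\Subset Z^\circ$.

Let $s_0$ be the lift orthogonal to the fibres for $G_1^{-1}$. Then
\[
G_1=s_0\Gamma_1s_0^*+V,
\]
where $V$ is a positive coform on the vertical tangent bundle. Near $\Phi^{-1}(\overline U_1)$ there are finitely many smooth homomorphisms $A_1,\dots,A_N$ from $\Phi^*TZ$ to the vertical bundle with
\[
\sum_jA_j\Gamma_1A_j^*=V.
\]
To find them, write $V=\sum_a v_a\otimes\bar v_a$ locally, choose a local covector $\xi$ of length one for $\Gamma_1$, and take the maps $v_a\otimes\xi$. Then multiply these by cut-off functions whose squares sum to one.

For $\tau\in\mathbb R/2\pi\mathbb Z$, define the lift
\[
s_1(x,\tau)=s_0(x)+\sum_{j=1}^Ne^{ij\tau}A_j(x).
\]
The cross terms have zero mean in $\tau$, so
\begin{equation}\label{eq:mean}
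\frac1{2\pi}\int_0^{2\pi}s_1\Gamma_1s_1^*\,d\tau=G_1 .
\end{equation}

\medskip\noindent\textbf{Step 2: Cutting off.}
Let $s_\omega$ be the $\omega$-orthogonal lift, and let $\Gamma_\omega=\Phi_*\omega^{-1}$. Then $s_\omega\Gamma_\omega s_\omega^*\le\omega^{-1}$. For $0\le r\le1$, set
\[
s^{(r)}=rs_1+(1-r)s_\omega,\qquad\Gamma^{(r)}=r\Gamma_1+(1-r)c\,\Gamma_\omega .
\]
By compactness there are $c'\in(0,1)$ and $C'>0$ such that, on $\Phi^{-1}(\overline U_1)$ and for all $r$ and $\tau$,
\[
c'\,\big|\langle s^{(r)}\Gamma^{(r)}s^{(r)*},\theta\rangle\big|\le1-\varepsilon,\qquad\frac1{k!}\big((c'\Gamma^{(r)})^{-1}\big)^k\le C'\nu .
\]
Choose neighbourhoods $N_1\Subset N_2\Subset U_1$ of $\partial U$ with $C'\int_{N_2}\nu<\varepsilon$. Choose smooth functions $r:Z^\circ\to[0,1]$ and $t:Z^\circ\to[c',1]$ such that
\begin{itemize}
\item $r=1$ on $U\setminus N_1$, and $r=0$ outside $U\cup N_1$;
\item $t=c'$ on $N_1$, and $t=1$ outside $N_2$.
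\end{itemize}
On $M^\circ$, define
\[
\Gamma(x)=t\,\Gamma^{(r)},\qquad H(x,\tau)=s^{(r)}\Gamma s^{(r)*}.
\]
The coform $H$ is smooth and has rank $k$. Its push-forward $\Phi_*H=\Gamma$ does not depend on $\tau$. Outside $\Phi^{-1}(U_1)$, $H$ is independent of $\tau$ and at most $c\,\omega^{-1}$.

Put $h(x,\tau)=\langle H(x,\tau),\theta\rangle$, and let $\bar h(x)$ be its mean in $\tau$. Then
\begin{equation}\label{eq:hbar}
\bar h\le1-\varepsilon\qquad\text{on }M^\circ .
\end{equation}
Over $U\setminus N_1$ this follows from \eqref{eq:G1} and \eqref{eq:mean}. Over $N_1$ it follows from the choice of $c'$, and elsewhere from the choice of $c$.

Treating $U\setminus N_2$, $N_2$ and the rest of $Z^\circ$ separately, we get from \eqref{eq:G1} and \eqref{eq:tail}
\begin{equation}\label{eq:basevol}
\int_{Z^\circ}\ \sup_{\Phi(x)=y}\frac{(\Gamma(x)^{-1})^k}{k!}\ \le\ \frac{k^k}{k!\,(1-\varepsilon)^k}\int_Y\nu+2\varepsilon .
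\end{equation}

\medskip\noindent\textbf{Step 3: Corrugation.}
Since $\ell$ is a function on the base,
\[
a(x):=\langle H(x,\tau),i\partial\ell\wedge\bar\partial\ell\rangle=\langle\Gamma(x),i\partial\ell\wedge\bar\partial\ell\rangle
\]
is positive and independent of $\tau$. Let $b(x,\tau)$ be the solution, periodic in $\tau$ and of mean zero, of
\[
a(x)\,\frac{\partial^2b}{\partial\tau^2}=\bar h(x)-h(x,\tau).
\]
It is smooth, and it vanishes outside the compact set $\Phi^{-1}(\overline U_1)$. For $\delta>0$, put
\[
u_\delta(x)=\delta^2\,b\big(x,\ell(x)/\delta\big),\qquad H_\delta(x)=H\big(x,\ell(x)/\delta\big).
\]
Then $u_\delta$ is smooth on $M$, and
\[
\ddb u_\delta=\frac{\partial^2b}{\partial\tau^2}\big(x,\ell/\delta\big)\,i\partial\ell\wedge\bar\partial\ell+O(\delta)
\]
uniformly. Therefore $\langle H_\delta,\theta+\ddb u_\delta\rangle=\bar h+O(\delta)$.

Fix $\delta$ small, and put $\Omega'=e^{u_\delta}\Omega_0$. By \eqref{eq:hbar},
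\begin{equation}\label{eq:Hdelta}
\langle H_\delta,\theta_{\Omega'}\rangle\le1-\varepsilon/2\qquad\text{on }M^\circ .
\end{equation}
Moreover, $\Phi_*H_\delta=\Gamma$, and $H_\delta\le C_1\omega^{-1}$ on $M^\circ$ for some constant $C_1$.

\medskip\noindent\textbf{Step 4: Prescribing the volume form.}
Let $\Lambda>0$ be a large constant, and let $\zeta\in C_0^\infty(Z^\circ)$ satisfy $0\le\zeta\le1$. The coform $\zeta H_\delta$ is smooth on $M$. It has rank at most $k<n$, so its determinant vanishes.

The function $\lambda\mapsto\det(\zeta H_\delta+\lambda\omega^{-1})$ increases from $0$ to $\infty$ on $(0,\infty)$, with positive derivative. Hence there is a unique smooth function $\lambda>0$ on $M$ such that the metric
\[
g:=(\zeta H_\delta+\lambda\omega^{-1})^{-1}
\]
satisfies $dV_g=\Lambda\Omega'$. Comparing eigenvalues gives
\[
\lambda^n\le\frac{dV_\omega}{\Lambda\Omega'}\le\lambda(\lambda+C_1)^{n-1}.
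\]
Thus $\lambda_0(\Lambda)\le\lambda\le C_2\Lambda^{-1/n}$, where $\lambda_0(\Lambda)>0$ and $C_2$ do not depend on $\zeta$.

By \eqref{eq:sc} and \eqref{eq:Hdelta},
\[
-S_C(g)=\zeta\langle H_\delta,\theta_{\Omega'}\rangle+\lambda\,\tr_\omega\theta_{\Omega'}\le1-\frac\varepsilon2+C_2\Lambda^{-1/n}\sup_M|\tr_\omega\theta_{\Omega'}| .
\]
Fix $\Lambda$ so large that $S_C(g)\ge-1$ for every $\zeta$. Then, by Lemma \ref{lm:finite}, choose $\zeta$ so that
\[
\lambda_0(\Lambda)^{-k}\int_{\{\zeta<1\}}F_\omega<\varepsilon .
\]
Where $\zeta=1$ we have $\Phi_*g^{-1}\ge\Gamma$, and everywhere on $M^\circ$ we have $\Phi_*g^{-1}\ge\lambda_0(\Lambda)\Gamma_\omega$. By \eqref{eq:basevol},
\[
\mathrm{vol}_g(\Phi)\le\frac{k^k}{k!\,(1-\varepsilon)^k}\int_Y\nu+3\varepsilon .
\]
Let $\varepsilon\to0$, and let $\int_Y\nu$ decrease to $(2\pi)^k\IV(M)$. Together with Theorem \ref{th:lower}, this gives the formula for $\mathrm{MinVol}_C(\Phi)$.

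It remains to make the scalar curvature constant. Since $\kappa\ge1$, some pluricanonical section has a nonempty zero divisor. Hence the Gauduchon degree of every conformal class is negative. By Angella, Calamai and Spotti \cite{ACS}, such a class contains a metric of constant negative Chern scalar curvature. So there is a function $\varphi$ with $S_C(e^\varphi g)\equiv-1$, that is,
\[
S_C(g)-n\,\tr_g\ddb\varphi=-e^\varphi .
\]
At a maximum of $\varphi$, the left side is at least $-1$. Thus $\varphi\le0$, and $\mathrm{vol}_{e^\varphi g}(\Phi)\le\mathrm{vol}_g(\Phi)$. \qed

\end{document}
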